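# Total positivity of the Boros–Moll and Apéry Hankel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Sokal's conjecture that the Boros–Moll polynomials are coefficientwise Hankel-totally positive. More strongly, every minor of their Hankel matrix has all its zeros in the open left half-plane. The proof combines a moment representation on a fixed interval with a sharp nonvanishing criterion for Hankel minors of complex weights. We also prove Sokal's conjecture that, for $x>0$, the Apéry polynomials $A_n(x)$ form a Stieltjes moment sequence exactly when $x\ge1$.

## 1. Introduction

A real sequence $(m_n)_{n\ge0}$ is a *Stieltjes moment sequence* if $m_n=\int\xi^n\,d\mu(\xi)$ for a positive measure $\mu$ on $[0,\infty)$. Equivalently, all minors of the Hankel matrix $(m_{i+j})_{i,j\ge0}$ are nonnegative. A sequence of polynomials is *coefficientwise Hankel-totally positive* if all its Hankel minors have nonnegative coefficients.

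The Boros–Moll polynomials [3] and the Apéry polynomials are
$$P_n(x)=4^{-n}\sum_{j=0}^n2^j\binom{2n-2j}{n-j}\binom{n+j}{j}(1+x)^j,\qquad A_n(x)=\sum_{j=0}^n\binom nj^2\binom{n+j}j^2x^j .$$
Sokal posed the following conjectures in lectures [12]; the wording here is ours.

**Conjecture A.** The sequence $(P_n(x))_{n\ge0}$ is coefficientwise Hankel-totally positive.

**Conjecture B.** The sequence $(A_n(x))_{n\ge0}$ is a Stieltjes moment sequence for $x\ge1$, but not for $0<x<1$.

### Previous results

The coefficients of a single $P_n$ are log-concave (Kauers and Paule [8]), and indeed infinitely log-concave (Xie and Zhang [14]). Much less is known about the sequence $(P_n)$.

- Chen [4, Conjecture 1.9] conjectured in 2008 that all iterates of the operator $(\mathcal Lf)_n=f_nf_{n+2}-f_{n+1}^2$, applied to $(P_n)$, have nonnegative coefficients.
- A criterion of Chen, Wang and Yang [5] gives coefficientwise nonnegativity of the $2\times2$ Hankel minors of $(n!P_n)$. Salas's recent theorem [10] on general Graham–Knuth–Patashnik arrays is also of order two.
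- Zhu [15, Problem 5.1] asked for a continued fraction for $\sum P_nt^n$, as a route to higher orders.

We know of no earlier coefficientwise theorem for the Boros–Moll Hankel minors of order three or more. The standard method uses a continued fraction with polynomial coefficients [9], but here the second Stieltjes coefficient is already $(4x^2+6x+3)/(8x+12)$. Zhu's recent lifting criterion [16] concerns exponential generating functions of the form $A(t)e^{xK(t)}$, which $(P_n)$ does not have.

Edgar [6] proved the case $x=1$ of Conjecture B, using Heun functions and computer algebra. The question for other $x$ is also raised by Wang and Zhu [13, §5].

### New results

For real $a,b$, set $T(0,j)=\delta_{j0}$ and
$$T(n,j)=(2n+j+a+b-2)\,T(n-1,j)+(n+j+b-2)\,T(n-1,j-1).\tag{1}$$
Put $P_n^{a,b}(x)=\frac1{n!}\sum_jT(n,j)x^j$. We check in §3.1 that $P_n=P_n^{1/2,\,1}$.

**Theorem 1.** Let $0<a<1$, $b>0$ and $a+b<2$. Let $0\le i_1<\dots<i_k$ and $0\le j_1<\dots<j_k$. Then
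$$\Delta(x)=\det\big(P^{a,b}_{i_p+j_q}(x)\big)_{p,q=1}^k$$
has degree $N=\sum_p(i_p+j_p)$, all its zeros satisfy $\operatorname{Re}x<0$, and all its $N+1$ coefficients are strictly positive. In particular, Conjecture A holds.

**Theorem 2.** For real $x$, the sequence $(A_n(x))_{n\ge0}$ is a Stieltjes moment sequence if and only if $x=0$ or $x\ge1$. In particular, Conjecture B holds.

Theorem 1 gives Chen's conjecture for the first three iterates (Corollary 5). We do not prove it for higher iterates. Nor do we prove Sokal's stronger conjecture that $(A_n(1+y))$ is coefficientwise Hankel-totally positive in $y$.

The proof of Theorem 1 starts from an explicit generating function, which we verify in §3.1 using the observation of Salas and Sokal [11] that Möbius transformations of $x$ act on the parameters of recurrences such as (1). A change of variable moves the branch point of our generating function to a position independent of $x$. After rescaling, the polynomials become moments on a fixed interval, and $x$ appears only in the weight. We then take $x$ complex and control the argument of that weight. Theorem 2 is proved independently in §4.

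## 2. Hankel minors of a complex weight

For nonzero $z,z'\in\mathbb C$, let $\angle(z,z')\in[0,\pi]$ be the angle between them. Let $E\subset(0,1)$ be finite, and let $w:(0,1)\setminus E\to\mathbb C\setminus\{0\}$ be continuous and integrable. Define the *cyclic variation of the argument* of $w$ by
$$\Theta(w)=\sup\sum_{l=1}^m\angle\big(w(\xi_l),w(\xi_{l+1})\big).$$
The supremum is over all finite sets $\xi_1<\dots<\xi_m$ in the domain of $w$, with $\xi_{m+1}=\xi_1$.

**Proposition 3.** If $\Theta(w)<2\pi$, then every Hankel minor of the sequence $m_n=\int_0^1\xi^nw(\xi)\,d\xi$ is nonzero.

The constant is sharp: $w(\xi)=\operatorname{sgn}(\xi-\frac12)$ has $\Theta(w)=2\pi$ and $m_0=0$. The two facts about sign changes used below are classical [7]. Variation of the argument was used by Baratchart, Küstner and Totik [1] to study orthogonal polynomials of complex measures.

*Proof.* Suppose $\det(m_{i_p+j_q})_{p,q=1}^k=0$. Then some nonzero complex polynomial $f(\xi)=\sum_pc_p\xi^{i_p}$ satisfies
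$$\int_0^1f(\xi)w(\xi)\,\xi^{j_q}\,d\xi=0\qquad(1\le q\le k).\tag{2}$$
Add the zeros of $f$ in $(0,1)$ to $E$. Put $g=fw$, and for $0\le\theta<\pi$ put
$$f_\theta=\operatorname{Re}(e^{-i\theta}f),\qquad g_\theta=\operatorname{Re}(e^{-i\theta}g).$$

(i) *The function $f_\theta$ has at most $k-1$ sign changes.* This is Descartes' rule of signs.

(ii) *If $g_\theta\not\equiv0$, it has at least $k$ sign changes.* Otherwise there are $d\le k-1$ points $\eta_1<\dots<\eta_d$ that cut $(0,1)$ into intervals on which $g_\theta$ is alternately $\ge0$ and $\le0$. Choose a nonzero real combination $h$ of $\xi^{j_1},\dots,\xi^{j_{d+1}}$ vanishing at these points. By Descartes' rule, these zeros are simple and $h$ has no other positive zero. Hence $hg_\theta$ has constant sign and nonzero integral, contradicting (2).

Choose finite sets $S_1\subset S_2\subset\cdots$ in $(0,1)\setminus E$ with dense union. Discard the countably many $\theta$ for which $f_\theta$ or $g_\theta$ vanishes somewhere on this union. For $S_M=\{\xi_1<\dots<\xi_m\}$, write $f_l,g_l,w_l$ for the values at $\xi_l$, and set
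$$f_{m+1}=(-1)^{k-1}f_1,\qquad g_{m+1}=(-1)^{k-1}g_1,\qquad w_{m+1}=w_1 .$$
Let $\nu_M(f,\theta)$ be the number of sign changes in the sequence $\operatorname{Re}(e^{-i\theta}f_l)$, $1\le l\le m+1$. Define $\nu_M(g,\theta)$ in the same way. By the choice of the last term, both numbers are congruent to $k-1$ modulo 2.

By (i), $\nu_M(f,\theta)\le k$, so parity gives $\nu_M(f,\theta)\le k-1$. By (ii) and continuity, for each $\theta$ we have $\nu_M(g,\theta)\ge k$ once $M$ is large. Parity then gives $\nu_M(g,\theta)\ge k+1$.

The set of $\theta\in[0,\pi)$ for which $\operatorname{Re}(e^{-i\theta}z)$ and $\operatorname{Re}(e^{-i\theta}z')$ have opposite signs has measure $\angle(z,z')$. Since $g_l=f_lw_l$ for $1\le l\le m+1$, we obtain
$$\begin{aligned}\int_0^\pi\nu_M(g,\theta)\,d\theta&=\sum_{l=1}^m\angle(g_l,g_{l+1})\le\sum_{l=1}^m\angle(f_l,f_{l+1})+\sum_{l=1}^m\angle(w_l,w_{l+1})\\&\le\int_0^\pi\nu_M(f,\theta)\,d\theta+\Theta(w)\le(k-1)\pi+\Theta(w).\end{aligned}$$
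Fatou's lemma gives $(k+1)\pi\le(k-1)\pi+\Theta(w)$, a contradiction. ∎

## 3. Proof of Theorem 1

### 3.1. The symmetry

For $\mu=(\alpha,\beta,\gamma,\alpha',\beta',\gamma')$, let $T_n(x;\mu)=\sum_jT(n,j)x^j$, where $T(0,j)=\delta_{j0}$ and
$$T(n,j)=(\alpha n+\beta j+\gamma)T(n-1,j)+(\alpha'n+\beta'j+\gamma')T(n-1,j-1).$$
We use two facts from [11, §§1–2]. First, $F=\sum_nT_n(x;\mu)t^n/n!$ is the unique formal solution of
$$(1-\alpha t-\alpha'xt)F_t=(\beta x+\beta'x^2)F_x+\big(\alpha+\gamma+(\alpha'+\beta'+\gamma')x\big)F,\qquad F(x,0)=1.\tag{3}$$
Second, if $\beta'\ne0$, then $u^nT_n(1/u-\beta/\beta';\mu)=T_n(u;X\mu)$, where
$$X\mu=\Big(\alpha'+\beta',\,-\beta',\,\gamma',\ \alpha-\beta-\tfrac{\beta}{\beta'}\alpha',\ \beta,\ \gamma-\beta-\tfrac{\beta}{\beta'}\gamma'\Big).$$

Recurrence (1) has $\mu=(2,1,a+b-2,1,1,b-2)$, so $X\mu=(2,-1,b-2,0,1,a-1)$. With $Q_n(u)=T_n(u;X\mu)/n!$, we have
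$$P_n^{a,b}(x)=(1+x)^n\,Q_n\Big(\frac1{1+x}\Big).\tag{4}$$

The fourth entry of $X\mu$ is zero, and this is what fixes the branch point. For $G=\sum_nQ_n(u)t^n$, equation (3) reads
$$(1-2t)G_t=(u^2-u)G_u+(b+au)G.$$
Its solution is
$$G(u,t)=s^{-b}(1-u+us)^{-a},\qquad s=\sqrt{1-2t}.\tag{5}$$
Indeed, $(1-2t)\partial_t=-s\partial_s$, and both sides of the equation equal $\big(b+\frac{aus}{1-u+us}\big)G$.

To identify the Boros–Moll case, rewrite the definition of $P_n$ as
$$n!\,u^nP_n(1/u-1)=\sum_jU(n,j)u^j,\qquad U(n,j)=2^{-n-j}\binom{2j}j\frac{(2n-j)!}{(n-j)!},$$
with $U(n,j)=0$ outside $0\le j\le n$. For $n\ge1$ and $0\le j\le n$,
$$(2n-j-1)U(n-1,j)=\frac{2n-2j}{2n-j}\,U(n,j),\qquad\big(j-\tfrac12\big)U(n-1,j-1)=\frac{j}{2n-j}\,U(n,j).$$
Their sum is the recurrence for $X\mu$ at $(a,b)=(\frac12,1)$. Hence $P_n=P_n^{1/2,1}$. In this case (1) is a known recurrence [8], and (5) is a form of the double square root expansion of [3].

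### 3.2. A weight on a fixed interval

Fix $x$ with $\operatorname{Re}x\ge0$. All powers are principal. For $z\in\mathbb C\setminus[1,\infty)$, put
$$\Phi(z)=s^{-b}(x+s)^{-a},\qquad s=\sqrt{1-z}.$$
Since $\operatorname{Re}s>0$, the function $\Phi$ is holomorphic. Write $\Phi(z)=\sum m_nz^n$ near $0$. By (4) and (5),
$$P_n^{a,b}(x)=2^n(1+x)^{n+a}\,m_n.\tag{6}$$

We have $\Phi(z)=O(|z|^{-(a+b)/2})$ at infinity and $\Phi(z)=O(|1-z|^{-(a+b)/2})$ at $z=1$. If $x=iy\ne0$, there is one further singularity on the cut, where $\Phi(z)=O(|z-1-y^2|^{-a})$. Thus $\Phi$ vanishes at infinity, and its finite singularities have order less than one.

We may therefore collapse Cauchy's integral for $m_n$ onto the cut. On the upper and lower sides of the cut, $s=-i\sigma$ and $s=i\sigma$ respectively, where $\sigma=\sqrt{z-1}$. Substituting $\xi=1/z$ gives
$$m_n=\int_0^1\xi^nw_x(\xi)\,d\xi,\qquad w_x(\xi)=\frac{W(\sigma,x)}{\pi\xi\sigma^b},\qquad\sigma=\sqrt{1/\xi-1},\tag{7}$$
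where $w_x$ is integrable and
$$W(\sigma,x)=\frac1{2i}\Big[e^{i\pi b/2}(x-i\sigma)^{-a}-e^{-i\pi b/2}(x+i\sigma)^{-a}\Big].$$

**Lemma 4.** If $\operatorname{Re}x\ge0$, then $w_x$ is continuous and nonzero outside at most one point, and
$$\Theta(w_x)\le\Theta_0:=\pi\max\{2a,\ 2a+b-1,\ a-b+1\}<2\pi .$$

For the Boros–Moll polynomials, $\Theta_0=\pi$.

*Proof.* The inequality $\Theta_0<2\pi$ follows from $a<1$, $a+b<2$ and $b>0$. Since $\sigma$ is monotone in $\xi$, it suffices to study $W$ as a function of $\sigma$.

For $\sigma>0$, $\operatorname{Re}x\ge0$ and $x\ne\pm i\sigma$, write
$$W=\frac{e^{i\pi b/2}}{2i}(x-i\sigma)^{-a}(1-\zeta),\qquad\zeta=e^{-i\pi b}(x-i\sigma)^a(x+i\sigma)^{-a}.$$
We have $\operatorname{Arg}(x-i\sigma)-\operatorname{Arg}(x+i\sigma)\in[-\pi,0]$. So $\zeta$ has an argument in $[-(a+b)\pi,-b\pi]\subset(-2\pi,0)$, and hence $\zeta\notin[0,\infty)$. It follows that $W\ne0$ and that
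$$\varphi(\sigma,x)=\tfrac\pi2(b-1)-a\operatorname{Arg}(x-i\sigma)+\operatorname{Arg}(1-\zeta)$$
is a bounded continuous determination of $\arg W$. It is harmonic in $x$ for $\operatorname{Re}x>0$.

Fix $0<\sigma_1<\dots<\sigma_m$ and put $\sigma_{m+1}=\sigma_1$. It suffices to show that
$$V(x):=\sum_{l=1}^m|\varphi(\sigma_{l+1},x)-\varphi(\sigma_l,x)|\le\Theta_0$$
whenever $x\ne\pm i\sigma_l$ for all $l$.

*The imaginary axis.* Let $x=iy$ with $y>0$, and put $r=|(y-\sigma)/(y+\sigma)|^a$. Then
$$\varphi(\sigma,iy)=\begin{cases}\frac\pi2(b-1-a)+\operatorname{Arg}\big(1-re^{-i\pi b}\big),&\sigma<y,\\[2pt]\frac\pi2(b-1+a)+\operatorname{Arg}\big(1-re^{-i\pi(a+b)}\big),&\sigma>y.\end{cases}$$
For $0<c<2$, as $r$ goes from $0$ to $1$, the point $1-re^{-i\pi c}$ traces a segment avoiding $(-\infty,0]$. Its argument therefore moves monotonically from $0$ to $\frac\pi2(1-c)$.

As $\sigma$ increases, $r$ falls from $1$ to $0$ on $(0,y)$ and rises back to $1$ on $(y,\infty)$. So $\frac2\pi\varphi$ moves monotonically from $-a$ to $b-1-a$, jumps to $b-1+a$, and then moves monotonically to $0$. Closing this path by returning to $-a$ gives
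$$V(iy)\le\tfrac\pi2\big(|b-1|+2a+|a+b-1|+a\big)=\Theta_0 .$$
The last equality uses $|b-1|+|a+b-1|=\max\{a,|a+2b-2|\}$.

Since $W(\sigma,\bar x)=\overline{W(\sigma,x)}$, the continuous function $\varphi(\sigma,x)+\varphi(\sigma,\bar x)$ takes values in $2\pi\mathbb Z$. Its domain is connected, so it is constant, and $V(-iy)=V(iy)$. The bound at $x=0$ follows by continuity.

*The open half-plane.* Each difference $\varphi(\sigma_{l+1},\cdot)-\varphi(\sigma_l,\cdot)$ is bounded and harmonic, so it is the Poisson integral of its boundary values. By the triangle inequality, $V(x)$ is at most the Poisson integral of $V(iy)$. This is at most $\Theta_0$. ∎

### 3.3. Conclusion

By (6),
$$\Delta(x)=2^N(1+x)^{N+ka}\det(m_{i_p+j_q}).$$
Proposition 3 and Lemma 4 show that $\Delta(x)\ne0$ whenever $\operatorname{Re}x\ge0$.

By (4) and (5), $P_n^{a,b}$ has degree at most $n$, and its coefficient of $x^n$ is
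$$\ell_n=[t^n](1-2t)^{-b/2}=\frac{\sin(\pi b/2)}{\pi}\int_0^1(2\xi)^n\,\xi^{b/2-1}(1-\xi)^{-b/2}\,d\xi .$$
These are the moments of a positive density. Andréief's identity and the positivity of generalized Vandermonde determinants give $[x^N]\Delta=\det(\ell_{i_p+j_q})>0$.

Thus $\Delta$ is a real polynomial of degree $N$, with positive leading coefficient and all zeros in $\operatorname{Re}x<0$. It is a positive constant times a product of factors $x+c$ and $x^2+c'x+c''$ with $c,c',c''>0$. All its coefficients are therefore positive. This proves Theorem 1. ∎

**Corollary 5.** The polynomials $(\mathcal L^mP)_n$ have positive coefficients for $m=1,2,3$ and all $n\ge0$.

*Proof.* This deduction from Hankel minors is standard; compare [15]. Put $D_k(n)=\det(P_{n+i+j})_{0\le i,j<k}$. The Desnanot–Jacobi identity says that $(\mathcal LD_k)_n=D_{k+1}(n)D_{k-1}(n+2)$. Hence
$$(\mathcal LP)_n=D_2(n),\qquad(\mathcal L^2P)_n=P_{n+2}D_3(n),$$
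$$(\mathcal L^3P)_n=D_2(n+2)\big[D_3(n)D_3(n+2)+P_{n+3}^2D_4(n)\big].$$
Now apply Theorem 1. ∎

**Remark.** For $b=1$ and $a\ge0$, coefficientwise Hankel-total positivity holds exactly when $a\le1$. The endpoints follow from Theorem 1 by continuity. For $a>1$ and $x>0$, formula (7) remains valid, but $W=\operatorname{Re}\,(x+i\sigma)^{-a}$ changes sign. The $m_n$ are bounded, and a finite signed measure on $[0,1]$ is determined by its moments. So $(m_n)$ is not a Stieltjes moment sequence.

## 4. Proof of Theorem 2

For $x=0$, the sequence is constantly $1$. For $x<0$, the numbers $A_1=1+4x$ and $A_0A_2-A_1^2=4x(7+5x)$ cannot both be nonnegative. From now on, let $x>0$ and put $L=2\sqrt x$.

### 4.1. An integral formula

Let $\kappa$ be the probability density of $|\cos\psi_1\cos\psi_2|$, where $\psi_1,\psi_2$ are independent uniform angles. Then
$$\int_0^1r^{2j}\kappa(r)\,dr=16^{-j}\binom{2j}j^2,\tag{8}$$
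and for $0<r<1$,
$$\kappa(r)=\frac4{\pi^2}\int_r^1\frac{dv}{\sqrt{(1-v^2)(v^2-r^2)}}=\frac4{\pi^2}\int_0^\infty(r+t^2)^{-1/2}(1+rt^2)^{-1/2}\,dt.\tag{9}$$
The second form comes from the substitution $v^2=r(1+rt^2)/(r+t^2)$. It extends $\kappa$ holomorphically to $\mathbb C\setminus(-\infty,0]$, with $\kappa>0$ on $(0,\infty)$. The first form gives $\kappa(r)=O(\log(1/r))$ as $r\downarrow0$.

We use the classical Chebyshev identity
$$e_n(z):=\sum_{j=0}^n\binom{n+j}{2j}(2z)^{2j}=\frac{\cosh((n+\frac12)t)}{\cosh(t/2)},\qquad z=\sinh(t/2).$$
Distinct powers of $z$ are orthogonal for any radial weight. By (8) and the identity $\binom{n+j}{2j}\binom{2j}j=\binom nj\binom{n+j}j$,
$$A_n(x)=\frac1{\pi\sqrt x}\int_{|z|^2<\sqrt x}|e_n(z)|^2\,\kappa\Big(\frac{|z|^2}{\sqrt x}\Big)\,d^2z .$$

Write $t=p+i\theta$. The map $z=\sinh(t/2)$ sends the strip $|\theta|<\pi$ conformally onto the plane minus two rays. Moreover,
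$$d^2z=\tfrac14|\cosh(t/2)|^2\,dp\,d\theta,\qquad|z|^2=\tfrac12(\cosh p-\cos\theta),$$
$$|\cosh((n+\tfrac12)t)|^2=\tfrac12\big[\cosh((2n+1)p)+\cos((2n+1)\theta)\big].$$
Using evenness in $p$ and $\theta$, we obtain
$$A_n(x)=\frac1{\pi L}\iint_\Omega\big[\cosh((2n+1)p)+\cos((2n+1)\theta)\big]\,\kappa\Big(\frac{\cosh p-\cos\theta}L\Big)\,dp\,d\theta,\tag{10}$$
where $\Omega=\{p>0,\ 0<\theta<\pi,\ \cosh p-\cos\theta<L\}$. This region is bounded, and the logarithmic singularity at the origin is integrable.

Write $A_n(x)=R_n+C_n$, according to the two terms in the bracket. Since
$$\cosh((2n+1)p)=\tfrac12e^p(e^{2p})^n+\tfrac12e^{-p}(e^{-2p})^n,$$
the sequence $(R_n)$ consists of the moments of a positive measure with compact support in $(0,\infty)$.

The other term is
$$C_n=\frac1{\pi L}\int_0^\pi H(\cos\theta)\cos((2n+1)\theta)\,d\theta .$$
Here $H(c)=0$ for $c\le1-L$, and
$$H(c)=\int_1^{c+L}\kappa\Big(\frac{v-c}L\Big)\frac{dv}{\sqrt{v^2-1}}\qquad(1-L<c<1).$$
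With $\delta=c+L-1\in(0,L)$ and $v=1+s\delta$, this becomes
$$H(c)=\int_0^1\kappa\Big(1-\frac{(1-s)\delta}L\Big)\sqrt{\frac{\delta}{2+s\delta}}\;\frac{ds}{\sqrt s}.\tag{11}$$

Only the odd part $h(c)=\frac12(H(c)-H(-c))$ contributes to $C_n$. The function $h(\cos\theta)$ is integrable, and
$$C_n=\frac1{\pi L}\int_0^\pi h(\cos\theta)\cos((2n+1)\theta)\,d\theta.\tag{12}$$

**Lemma 6.** The right side of (11) is holomorphic for $c\notin(-\infty,1-L]\cup[1,\infty)$. It has positive imaginary part when $\operatorname{Im}c>0$.

*Proof.* For $c$ in the stated domain and $0\le s\le1$, neither $r=1-(1-s)\delta/L$ nor $\delta/(2+s\delta)$ lies in $(-\infty,0]$. This proves holomorphy.

Now let $\psi=\operatorname{Arg}\delta\in(0,\pi)$ and $0<s<1$. Then $\operatorname{Arg}r\in(\psi-\pi,0)$. For $t>0$, the numbers $r+t^2$ and $1+rt^2$ have arguments in the same interval. By (9), $\operatorname{Arg}\kappa(r)\in(0,\pi-\psi)$.

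The square root in (11) has argument in $(0,\psi/2)$. So the integrand of (11) lies in the open upper half-plane. ∎

### 4.2. The case $x\ge1$

Here $1-L\le-1$. By Lemma 6, $H$ extends from $(-1,1)$, where it is real, to a holomorphic map of the upper half-plane into itself. Nevanlinna's representation for such functions [2, §V.4] gives a finite positive measure $\rho$ on $[-1,1]$ with
$$H(c)=H(0)+\int\frac{c}{1-vc}\,d\rho(v),\qquad\text{and hence}\qquad h(c)=\int\frac{c}{1-v^2c^2}\,d\rho(v).$$
The last integrand has the sign of $c$. Integrability of $h(\cos\theta)$ therefore justifies Fubini's theorem in (12). It also forces $\rho(\{-1,1\})=0$.

For $|v|<1$, write $v=2q/(1+q^2)$ with $|q|<1$. The odd harmonics of the Poisson kernel give
$$\frac{\cos\theta}{1-v^2\cos^2\theta}=\frac{(1+q^2)^2}{1-q^2}\sum_{n\ge0}q^{2n}\cos((2n+1)\theta).$$
Substituting in (12), we find
$$C_n=\frac1{2L}\int(q^2)^n\,\frac{(1+q^2)^2}{1-q^2}\,d\rho(v).$$
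Thus $(C_n)$ is the moment sequence of a positive measure on $[0,1]$. Therefore $A_n(x)=R_n+C_n$ is a Stieltjes moment sequence.

### 4.3. The case $0<x<1$

Suppose $(A_n(x))$ is a Stieltjes moment sequence. By (10) it grows at most exponentially, so its measure has compact support. Then $C_n=A_n(x)-R_n=\int\xi^n\,d\eta(\xi)$ for a finite signed measure $\eta$ with compact support in $[0,\infty)$. Consequently
$$\Psi(z)=\sum_{n\ge0}C_nz^{2n+1}=\int\frac{z}{1-\xi z^2}\,d\eta(\xi)$$
continues holomorphically from a neighbourhood of $0$ to the whole upper half-plane.

By (12), $2L\operatorname{Re}\Psi$ is the Poisson integral of $h(\cos\theta)$ in the unit disc. By (11), $h$ is continuous on $(-1,1)$. Hence
$$h(\cos\theta)=2L\operatorname{Re}\Psi(e^{i\theta})\qquad(0<\theta<\pi),$$
and $h$ is real-analytic on $(-1,1)$.

However, $c_0=1-L$ now lies in $(-1,1)$, and (11) gives
$$H(c)\sim\kappa(1)\sqrt{2(c-c_0)}\qquad(c\downarrow c_0).$$
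If $c_0\ne0$, then $H(-c)$ is analytic near $c=c_0$. If $c_0=0$, then $H(-c)=0$ for $c\ge0$. In both cases, $h$ has infinite right derivative at $c_0$. This contradiction completes the proof of Theorem 2. ∎
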